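\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Xh}{\widehat{X}_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust Commitments from Convexity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leader who commits to a mixed strategy is often judged on a finite record of her play. Muthukumar and Sahai proved that she can still secure nearly her Stackelberg payoff, using Dikin ellipsoids and a tail bound for distribution learning. We give a half-page proof that quotes no concentration theorem. It rests on the convexity of the best-response region and of the function $\cosh\sqrt{t}$. It covers their commitments, with better constants and a weaker condition on the sample size. We also prove their two companion theorems in a few lines each, and remove from their upper bound a factor equal to the number of follower actions.
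\end{abstract}

\section{Introduction}

Suppose that a leader fixes a mixed strategy, and that a follower watches $N$ draws from it before responding. If he knew the strategy exactly, she could earn her \emph{Stackelberg payoff}. To do so she would typically leave him indifferent between the response she wants and one she fears. When he sees only a sample, noise decides between the two. Can she adjust her commitment so that the noise becomes harmless? What does the adjustment cost? Could she do much better by exploiting his mistakes?

Muthukumar and Sahai~\cite{MS} answered these questions. Their main theorem (Theorem~2 there, made explicit in their Lemma~6) concerns a leader with $m$ actions whose Stackelberg best-response region is full-dimensional. For each $0<p<1/2$, once $N$ exceeds a game-dependent multiple of $m$, it supplies a commitment that falls short of the Stackelberg payoff by
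\begin{equation}\label{eq:MS}
O\Big((m/N)^p+\exp\{-c\,m^{2p}N^{1-2p}\}\Big),
\end{equation}
with constants that depend on the game. In this paper we show that very little is needed to prove this.

\subsection{Related work}

The zero-sum case of limited observation was analyzed by Blum, Haghtalab and Procaccia~\cite{BHP}. For general games, the proof in~\cite{MS} first normalizes the constraints active at the Stackelberg vertex by an affine map. It then computes a Dikin ellipsoid, carries it back by affine invariance, and bounds the chance of leaving it by an inequality of Devroye~\cite{Dev}. A last step deals with the inactive constraints. We know of no other published proof of the theorem. In related directions, Karabag et al.~\cite{Kar} bound the cost of being learned in terms of the randomness of the leader's strategy, and Bulinski, White and Nguyen~\cite{BWN} show that mixed Stackelberg commitments are generically unstable.

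The commitment we use, a small step from the optimum toward an interior point, is the classical device of von Stengel and Zamir~\cite{vSZ}. Wu et al.~\cite{Wu} and Gan et al.~\cite{Gan} quantify it through the margin by which the follower prefers the intended response. The shortest elementary route to a bound like~\eqref{eq:MS} that we can assemble from this work computes that margin, applies Hoeffding's inequality to each of the $n-1$ rival responses, and takes a union bound. This requires a strict best response, and it leaves a factor $n-1$ before the exponential, where~\cite{MS} has an absolute constant.

The tail estimate that arises in our proof is also known: it is a case of Pinelis's inequality~\cite[Theorem~3.5]{Pin}, and we take from him the idea of tracking the hyperbolic cosine of a norm. In place of his second-derivative estimate we apply Hoeffding's chord argument~\cite{Hoe} to $\cosh\sqrt t$. The convexity of this function is used in a similar way, after symmetrization, in~\cite[Lemma~C.1]{Alloc}.

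\subsection{Our contributions}

Our contribution is a short and complete proof built from these known ideas. It needs no change of coordinates, ellipsoid, list of constraints, margin or union bound. The geometry is one identity. The probability is one chord inequality, which is as short as the step behind the scalar Hoeffding bound and handles all rival responses at once.

The result holds for every sample size and every interior point, including the one implicit in~\cite{MS}. For completeness we also reprove the other two theorems of that paper, and we keep its theorem numbers.

\section{Problem statement}

\subsection{Preliminaries}

The leader has $m$ actions and the follower has $n$. Their payoff matrices $A,B\in\mathbb{R}^{m\times n}$ have columns $a_j$ and $b_j$. The probability simplex $\Delta_m$ has vertices $e_1,\dots,e_m$ and lies in the hyperplane $H=\{u:\sum_i u_i=1\}$. Unmarked norms are Euclidean.

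For $u\in H$, the \emph{response} $j^*(u)$ is the index $j$ that maximizes $\ip{u}{b_j}$. Ties go to the larger $\ip{u}{a_j}$, and any remaining ties to the smaller index. The \emph{best-response regions} are $\R_j=\{u\in H:j^*(u)=j\}$.

\begin{definition}
The ideal payoff of $x\in\Delta_m$ is $f_\infty(x)=\ip{x}{a_{j^*(x)}}$. Its maximum over $\Delta_m$ is the \textbf{Stackelberg payoff} $f^*_\infty$. We fix a maximizer $x^*$ and write $j^*=j^*(x^*)$.
\end{definition}

Payoffs are measured by $L=f^*_\infty-\min_{i,j}A_{ij}$ and $\alpha=\max_{i,j}|A_{ij}|$.

\subsection{Commitment observed through samples}

When the leader commits to $x$, the follower sees independent draws $I_1,\dots,I_N\sim x$ and responds to their empirical distribution $\Xh=\frac1N\sum_{t=1}^N e_{I_t}$.

\begin{definition}
The payoff of $x$ under $N$ observations is $f_N(x)=\E\ip{x}{a_{j^*(\Xh)}}$, and $f^*_N=\max_{x\in\Delta_m}f_N(x)$.
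\end{definition}

\section{Main Results}

\subsection{Fragility of the Stackelberg commitment}

We begin with the reason that $x^*$ must be adjusted at all. When $m=2$, we identify a commitment with the probability $q$ of the first action.

\begin{example}[\cite{BHP,MS}]\label{ex}
Let the follower choose his first action when $q\le1/2$ and his second otherwise, and let these pay the leader $q$ and $-q$. Then $q^*=f^*_\infty=1/2$. By symmetry, $f_N(1/2)$ is half the probability of an exactly balanced sample, so it tends to $0$.
\end{example}

\begin{theorem}\label{thm:fragile}
Let $m=2$ and $0<q^*<1$. Then $f_N(q^*)$ converges to the average of the two one-sided limits of $f_\infty$ at $q^*$. If $f_\infty$ is discontinuous at $q^*$, this average is below $f^*_\infty$, and there are $C,C',C''>0$ such that, for all $N$,
\begin{equation}\label{eq:fragile}
f_N(q^*)\le f^*_\infty-C\Big(\Phi(C'\sqrt N)-\frac12-\frac{C'}{\sqrt N}\Big)+e^{-N(C'')^2}.
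\end{equation}
Here $\Phi$ is the standard normal distribution function.
\end{theorem}

The proof is in Appendix~\ref{app:fragile}.

\subsection{Robust commitments near the Stackelberg payoff}

The remedy is to move toward a point at which the desired response is safe.

\begin{definition}
An \textbf{anchor} is a pair $z\in\Delta_m$, $r>0$ such that every $u\in H$ with $\|u-z\|<r$ lies in $\R_{j^*}$.
\end{definition}

The hypothesis of~\cite{MS} is that $\R_{j^*}\cap\Delta_m$ has an interior point relative to $H$, and any such point gives an anchor.\footnote{Their wording is ``non-empty in $\mathbb{R}^{m-1}$''. Literal non-emptiness is automatic and would not suffice. If the follower's payoffs are $2q-1$, $1-2q$, $0$ and the leader's are $0$, $0$, $1$, then $f^*_\infty=1$ but $f^*_N=0$ for odd $N$.} We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $(z,r)$ be an anchor. For all $N\ge1$ and $0<\epsilon\le1$, the commitment $x_\epsilon=(1-\epsilon)x^*+\epsilon z$ satisfies
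\begin{equation}\label{eq:main}
f^*_\infty-f_N(x_\epsilon)\le\epsilon\big(f^*_\infty-f_\infty(z)\big)+2L\,e^{-N\epsilon^2r^2/4}.
\end{equation}
In particular, for $N\ge m$ and $0<p<1/2$, the choice $\epsilon=(m/N)^p$ gives
\begin{equation}\label{eq:rate}
f^*_\infty-f_N(x_\epsilon)\le L\Big(\frac mN\Big)^p+2L\exp\Big\{-\frac{r^2}{4}\,m^{2p}N^{1-2p}\Big\}.
\end{equation}
\end{theorem}

The whole proof is in Appendix~\ref{app:main}. Inequality~\eqref{eq:rate} is the guarantee~\eqref{eq:MS}. Nothing is lost in the constants: Appendix~\ref{app:compare} checks that one choice of anchor reproduces the commitments of~\cite{MS} and improves their explicit bound. In Example~\ref{ex}, the anchor $z=(0,1)$, $r=1/\sqrt2$ shows that $q=(1-\epsilon)/2$ loses at most $\epsilon/2+3e^{-N\epsilon^2/8}$.

\begin{remark}
The construction takes constant time in the same sense as that of~\cite{MS}: it is one step from $x^*$ along a vector that depends on neither $N$ nor $p$. One may use their vector, or find an anchor by a single linear program (Appendix~\ref{app:compare}). The commitment in~\eqref{eq:rate} does not require knowing $r$.
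\end{remark}

\begin{remark}
If the leader is confined to a polytope $K\subseteq\Delta_m$, the same proof applies with $x^*$ optimal in $K$ and $z\in K$.
\end{remark}

\subsection{Comparison with the best achievable payoff}

Could some other commitment profit substantially from the follower's errors? Theorem~3 of~\cite{MS} bounds the profit by $Cn\sqrt{m/N}$. The factor $n$ is unnecessary.

\begin{theorem}\label{thm:upper}
For every game and every $N\ge1$, we have $f^*_N\le f^*_\infty+\alpha\sqrt{m/N}$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. For $N\ge2$ and $\epsilon=\min\{1,r^{-1}\sqrt{2(\ln N)/N}\}$, Theorems~\ref{thm:main} and~\ref{thm:upper} together give
\[
f^*_N-f_N(x_\epsilon)\le\frac{\alpha\sqrt m+2L+(L/r)\sqrt{2\ln N}}{\sqrt N}.
\]
(When $\epsilon=1$, use the trivial bound $f^*_\infty-f_N(x_\epsilon)\le L$ in place of~\eqref{eq:main}.)

\section{Proof sketches}

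Theorem~\ref{thm:fragile} holds because the estimate lands just to the left or just to the right of $q^*$, each about half of the time.

For Theorem~\ref{thm:main}, shrink the anchor's ball toward $x^*$ by the factor $\epsilon$. The image is a ball of radius $\epsilon r$ about $x_\epsilon$, and by convexity it stays in $\R_{j^*}$. The estimate rarely leaves this ball, because each observation multiplies the expected hyperbolic cosine of the scaled cumulative error by a factor close to $1$.

For Theorem~\ref{thm:upper}, note that $\Xh$ is itself a possible commitment, and that the follower answers it correctly. Evaluated at $\Xh$, his response therefore pays the leader at most $f^*_\infty$. Evaluating it at $x$ instead adds at most a multiple of the estimation error.

\section{Conclusions and Discussion}

A commitment can be made robust to sampling as soon as the beliefs that induce the desired response form a convex set containing a ball. The facets of that set, and their number, play no part in the argument. We have kept the assumption that the leader draws independently from one fixed mixture. The question raised in~\cite{MS}, of how belief in such a commitment is built up in a repeated game, is not addressed here.

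\appendix
\section{Proofs}

We first note that each $\R_j$ is convex. A point $u$ lies in $\R_j$ exactly when, for every $k\ne j$, the first nonzero entry of $(\ip{u}{b_j-b_k},\ \ip{u}{a_j-a_k},\ k-j)$ is positive. This property is preserved by convex combinations.

\subsection{Proof of Theorem~\ref{thm:fragile}}\label{app:fragile}

The regions are finitely many intervals. So for some $\eta>0$ the response is a constant $j_-$ on $(q^*-\eta,q^*)$ and a constant $j_+$ on $(q^*,q^*+\eta)$. The one-sided limits of $f_\infty$ are then $\ip{x^*}{a_{j_\pm}}$. Let $\widehat q_N$ be the first coordinate of $\Xh$. By the de Moivre--Laplace theorem, $\sqrt N(\widehat q_N-q^*)$ converges in law to a centered normal variable of variance $q^*(1-q^*)>0$. Hence $\widehat q_N$ falls in each of the two intervals with probability tending to $1/2$, which gives the limit.

Both one-sided limits are at most $f^*_\infty$, and at a discontinuity one is smaller. In that case there are $C>0$ and $N_0$ with $f_N(q^*)\le f^*_\infty-C/2$ for $N>N_0$. The right side of~\eqref{eq:fragile} is at least $f^*_\infty-C/2+CC'/\sqrt N$. It therefore suffices to take $C''=1$, and $C'$ large enough to cover the finitely many $N\le N_0$. \qed

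\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:cosh}
If $s\in\mathbb{R}^m$ is fixed and $\xi$ is a random vector with $\E\xi=0$ and $\|\xi\|\le c$, then
\[
\E\cosh\|s+\xi\|\le\cosh\|s\|\,\cosh c.
\]
\end{lemma}

\begin{proof}
The function $\cosh\sqrt t=\sum_{k\ge0}t^k/(2k)!$ is increasing and convex on $[0,\infty)$. The variable $T=\|s\|^2+2\ip{s}{\xi}+c^2$ is at least $\|s+\xi\|^2$. It lies in the interval $[(\|s\|-c)^2,(\|s\|+c)^2]$, and its mean is the midpoint. Bounding the function by its chord over this interval gives
\[
\E\cosh\|s+\xi\|\le\E\cosh\sqrt T\le\frac{\cosh(\|s\|-c)+\cosh(\|s\|+c)}2=\cosh\|s\|\,\cosh c.\qedhere
\]
\end{proof}

Let the leader commit to $x=x_\epsilon$, and put $D=\Xh-x$. Then
\[
\Xh=(1-\epsilon)\,x^*+\epsilon\,(z+D/\epsilon).
\]
If $\|D\|<\epsilon r$, both $x^*$ and $z+D/\epsilon$ lie in the convex set $\R_{j^*}$. The follower then plays $j^*$, and the leader earns $(1-\epsilon)f^*_\infty+\epsilon f_\infty(z)$. In every case she earns at least $f^*_\infty-L$. Therefore
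\begin{equation}\label{eq:split}
f^*_\infty-f_N(x)\le\epsilon\big(f^*_\infty-f_\infty(z)\big)+L\Pr[\|D\|\ge\epsilon r].
\end{equation}

Put $\lambda=\epsilon r/2$. The vector $\lambda ND$ is the sum of the $N$ independent mean-zero vectors $\lambda(e_{I_t}-x)$. Each has norm at most $\sqrt2\lambda$, since $\|e_i-x\|^2\le1+\|x\|^2\le2$. Apply Lemma~\ref{lem:cosh} to each summand, conditionally on the earlier ones, to get $\E\cosh\|\lambda ND\|\le(\cosh(\sqrt2\lambda))^N$. By Markov's inequality and $\frac12e^t\le\cosh t\le e^{t^2/2}$,
\[
\Pr[\|D\|\ge\epsilon r]\le\frac{(\cosh(\sqrt2\lambda))^N}{\cosh(2N\lambda^2)}\le2e^{-N\lambda^2}=2e^{-N\epsilon^2r^2/4}.
\]
With~\eqref{eq:split} this proves~\eqref{eq:main}. Since $f^*_\infty-f_\infty(z)\le L$, inequality~\eqref{eq:rate} follows. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Fix $x\in\Delta_m$ and let $J=j^*(\Xh)$. Since $\Xh\in\Delta_m$,
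\[
\ip{x}{a_J}=f_\infty(\Xh)+\ip{x-\Xh}{a_J}\le f^*_\infty+\alpha\sqrt m\,\|\Xh-x\|.
\]
Take expectations and use $(\E\|\Xh-x\|)^2\le\E\|\Xh-x\|^2=\frac1N\sum_ix_i(1-x_i)\le\frac1N$. \qed

\section{Choosing the anchor}\label{app:compare}

This appendix is not used in the proofs above. It shows how to compute an anchor, and translates Theorem~\ref{thm:main} into the notation of~\cite{MS}.

\subsection{An anchor by linear programming}

Let $g_j=b_{j^*}-b_j$ if this vector is nonzero, and $g_j=a_{j^*}-a_j$ otherwise. Maximize $r\le1$ subject to $z\in\Delta_m$ and $\ip{z}{g_j}\ge r\|g_j\|$ for all $j$.

Any feasible pair with $r>0$ is an anchor. Indeed, $\|u-z\|<r$ gives $\ip{u}{g_j}>0$ whenever $g_j\ne0$, while $g_j=0$ forces $j\ge j^*$. Conversely, suppose that an anchor exists. For $g_j\neq0$, the function $\ip{\cdot}{g_j}$ is nonnegative on the anchor's ball and is not identically zero on $H$, so it is positive at the center. The optimal $r$ is therefore positive.

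\subsection{The anchor implicit in the original construction}

Muthukumar and Sahai record a commitment $x$ by its first $m-1$ coordinates $y$. Let $M$ be their matrix of follower constraints active at $y^*$ (they call it $B$), and let $\beta$ be its operator norm. Their commitments have the form $y(\delta)=y^*+\delta v$, where $v$ is chosen so that each of these constraints has slack $\delta$. The unit Dikin ellipsoid at that point is thus $\{w:\|M(w-y(\delta))\|\le\delta\}$. They define $\mathcal Z$ as the supremum of the $\delta$ for which this set lies in the best-response polytope, and they commit to $y(\mathcal Z(m/N)^p)$.

The ellipsoid contains the ball of radius $\delta/\beta$ about $y(\delta)$. Letting $\delta\to\mathcal Z$, the polytope contains the open ball of radius $\mathcal Z/\beta$ about $y(\mathcal Z)$. Each follower constraint has positive slack somewhere, so all are strict on this open ball, and the response there is $j^*$. Let $z\in\Delta_m$ correspond to $y(\mathcal Z)$. Dropping a coordinate does not increase distances, so $(z,\mathcal Z/\beta)$ is an anchor.

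For $\epsilon=(m/N)^p$, our $x_\epsilon$ is exactly their commitment. Also $f^*_\infty-f_\infty(z)\le\alpha\|x^*-z\|_1\le2\alpha\mathcal Z\|v\|_1$. So for all $N\ge m$, inequality~\eqref{eq:main} gives
\[
f^*_\infty-f_N(x_\epsilon)\le2\alpha\|v\|_1\,\mathcal Z\Big(\frac mN\Big)^p+2L\exp\Big\{-\frac{m^{2p}\mathcal Z^2N^{1-2p}}{4\beta^2}\Big\}.
\]
Their Lemma~6 has the same first term under the conventions of its proof, in which $f_{\max}$ plays the role of $\alpha$ and $\|v\|_1\le1$.\footnote{The bound $\|v\|_1\le1$ is stated in~\cite{MS} without qualification, but it should be read as a normalization. Multiplying the follower's payoffs by $\kappa>0$ multiplies $\beta$ and $\mathcal Z$ by $\kappa$ and divides $v$ by $\kappa$, leaving the responses and commitments unchanged. The display above is invariant under this rescaling.} Its second term has $3$ and $25$ in place of our $2$ and $4$. It assumes $N>20m\beta^2/\mathcal Z^2$, which implies $N\ge m$ because a ball inside the simplex has radius at most $1$. Theorem~\ref{thm:main} therefore contains the explicit form of their result.

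\end{document}
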